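\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\renewcommand{\div}{\operatorname{div}}

\title[Optimal vanishing viscosity rate for planar rarefaction waves]{The optimal rate of the vanishing viscosity limit to the planar rarefaction wave for the two- and three-dimensional compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

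\begin{abstract}
For a planar rarefaction wave of any strength in two or three dimensions, global solutions of the isentropic compressible Navier--Stokes equations with viscosity of order $\eps$ are constructed which converge to the wave at the rate $\eps^{1/2}$ in $L^\infty$, uniformly for $h\le t<\infty$, for each $h>0$. The rate in $L^q$, $q\ge2$, is $\eps^{1/2+1/(2q)}$. No bounded family of solutions converges faster. The main ingredient is a profile with two viscous corner layers and an incoming hyperbolic wave, chosen to cancel the sound wave that the fan would otherwise emit.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast solutions of the isentropic Navier--Stokes equations
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\div(\rho\bu)=0,\\
(\rho\bu)_t+\div(\rho\bu\otimes\bu)+\nabla p(\rho)=\eps\mathbb L\bu,
\end{cases}
\qquad \mathbb L=\mu\Delta+(\mu+\lambda)\nabla\div,
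\end{equation}
can approach a planar rarefaction wave as $\eps\to0$. Here $x\in\Omega=\R\times(\R/\mathbb Z)^{d-1}$ with $d=2$ or $3$, and $U=(\rho,\bu)$ consists of the density and the velocity. We assume
\[
p(\rho)=\rho^\gamma/\gamma,\quad\gamma\ge1,\qquad \mu>0,\quad\mu+\lambda\ge0,
\]
and put $\nu=2\mu+\lambda$. The far fields are $U_\pm=(\rho_\pm,u_\pm\mathbf e_1)$ as $x_1\to\pm\infty$. The formal limit is the Euler system, that is, \eqref{NS} with $\eps=0$, with the Riemann data
\begin{equation}\label{Rie}
U_0^r=U_-\quad(x_1<0),\qquad U_0^r=U_+\quad(x_1>0).
\end{equation}

In one dimension, Xin \cite{X} justified the limit to a centered rarefaction wave with the rate $\eps^{1/4}|\ln\eps|$. Li, Wang and Wang \cite{LWW1} treated \eqref{NS} for $d=2$. For a wave of any strength and any finite $T$, they constructed solutions on $[0,T]$ whose $L^\infty$ distance from the wave on $[h,T]$ is at most $C_{h,T}\eps^{1/6}|\ln\eps|$. Heat-conducting flows were then studied in \cite{LL} for $d=2$, and in \cite{LWW2} for $d=3$ with the rate $\eps^{1/6}|\ln\eps|^2$. Waves adjacent to vacuum were considered in \cite{BWX,HLWX}, and convergence of weak solutions in the energy norm in \cite{FN}.

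By scaling, the problem is related to time decay at fixed viscosity. For the Burgers equation the decay rate is $t^{-1/2}$ \cite{HN}. For weak waves of strictly parabolic systems, the estimates of Szepessy and Zumbrun \cite{SZ} lose a logarithmic factor, because of transversal diffusion waves of mass $O(\ln t)$. For weak waves of the one-dimensional isentropic system, He, Huang, Liu and Xu \cite{HHLX} recently obtained the rate $t^{-1/6}$ under small $H^2$ perturbations. For weak waves of the heat-conducting system in $\R^3$, Duan, Huang, Li and Xu \cite{DHLX} obtained $t^{-12/25}$ for planar solutions and $t^{-11/25}$ under localized perturbations of zero mass. These correspond to the rates $\eps^{12/25}$ and $\eps^{11/25}$. To our knowledge, neither the rate $\eps^{1/2}$ nor a matching lower bound has been proved for \eqref{NS}, even for planar solutions.

We now describe the wave. Let $c(\rho)=\sqrt{p'(\rho)}$ and $c_\pm=c(\rho_\pm)$. By reflection it is enough to treat the second family, so we assume
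\begin{equation}\label{RC}
0<\rho_-<\rho_+,\qquad u_+=u_-+\int_{\rho_-}^{\rho_+}\frac{c(v)}v\,dv.
\end{equation}
Put $w_\pm=u_\pm+c_\pm$, $k=\frac2{\gamma+1}$ and $\beta=\frac{3-\gamma}{\gamma+1}$. We parametrize planar states by Riemann invariants $Z=(r,w)$, writing $\mathbf U(Z)=(\rho,u\mathbf e_1)$ when
\begin{equation}\label{coord}
u=u_-+k(w-w_-+r),\qquad\int_{\rho_-}^\rho\frac{c(v)}v\,dv=k(w-w_--r).
\end{equation}
The characteristic speeds are affine in $Z$:
\[
\lambda_1=u-c=u_--c_-+r+\beta(w-w_-),\qquad\lambda_2=u+c=w+\beta r.
\]
The planar rarefaction wave is
\[
U^r=(\rho^r,u^r\mathbf e_1)=\mathbf U\big(0,w^r(x_1/t)\big),\qquad w^r(\xi)=\min\{\max\{\xi,w_-\},w_+\}.
\]
Its two corners will be rounded by means of
\[
\theta(\sigma)=\frac{e^{-\sigma^2/2}}{\int_\sigma^\infty e^{-v^2/2}\,dv},\qquad g(\sigma)=\theta(\sigma)-\max\{\sigma,0\}.
\]
With $l_\pm=\sqrt{\nu\eps t/\rho_\pm}$, the corner layers are
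\[
\mathcal C^\eps(t,x_1)=\frac{l_-}t\,g\Big(\frac{x_1-w_-t}{l_-}\Big)-\frac{l_+}t\,g\Big(\frac{w_+t-x_1}{l_+}\Big).
\]
Let $\Omega_\eps=\R\times(\R/\eps^{-1}\mathbb Z)^{d-1}$. The main result is the following.

\begin{theorem}\label{T1}
Let $d\in\{2,3\}$ and assume \eqref{RC}. There are $\eps_0,\eta_0>0$ with the following property. Let $0<\eps<\eps_0$, let $\tilde U_0^\eps$ be the smooth planar function \eqref{data0}, and take
\begin{equation}\label{data}
U^\eps(0,x)=\tilde U_0^\eps(x_1)+\Phi_0(x/\eps),\qquad\eta:=\|\Phi_0\|_{H^2(\Omega_\eps)}\le\eta_0.
\end{equation}
Then $\|U^\eps(0)-U_0^r\|_{L^2(\Omega)}\le C\eps^{3/8}$, and \eqref{NS} has a unique global solution with $\rho^\eps\ge\rho_-/2$ and
\[
U^\eps-U^r\in C([0,\infty);L^2),\quad\nabla U^\eps\in C([0,\infty);H^1),\quad\nabla^3\bu^\eps\in L^2_{\rm loc}([0,\infty);L^2).
\]
For every $h>0$ there is $C_h$, independent of $\eps$ and $\Phi_0$, such that
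\begin{gather}
\sup_{h\le t<\infty}\|U^\eps(t)-U^r(t)\|_{L^q(\Omega)}\le C_h\,\eps^{\frac12+\frac1{2q}},\qquad2\le q\le\infty,\label{rate}\\
\sup_{h\le t<\infty}\|\bu^\eps(t)-(u^r+k\mathcal C^\eps)(t)\mathbf e_1\|_{L^\infty(\Omega)}\le C_h\big(\eps^{3/5}+\eta\,\eps^{d/4}\big).\label{corner}
\end{gather}
If $d=3$, or if $\eta\to0$ as $\eps\to0$, then for every $t>0$
\begin{equation}\label{const}
\lim_{\eps\to0}\eps^{-1/2}\|\bu^\eps(t)-u^r(t)\mathbf e_1\|_{L^\infty(\Omega)}=\frac2{\gamma+1}\sqrt{\frac{2\nu}{\pi\rho_-t}}.
\end{equation}
\end{theorem}

No other choice of data gives a better exponent.

\begin{theorem}\label{T2}
Assume \eqref{RC}, and let $0<h<T$ and $M>0$. There are $c_*,\eps_*>0$ such that, for $0<\eps<\eps_*$, every distributional solution of \eqref{NS} on $(h,T)\times\Omega$ with $0\le\rho\le M$ and $|\bu|\le M$ satisfies
\[
\operatorname*{ess\,sup}_{h<t<T}\|U(t)-U^r(t)\|_{L^q(\Omega)}\ge c_*\,\eps^{\frac12+\frac1{2q}},\qquad2\le q\le\infty.
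\]
\end{theorem}

Theorem \ref{T1} improves \cite[Theorem 1.1]{LWW1} in four ways. The rate $\eps^{1/6}|\ln\eps|$ becomes the optimal $\eps^{1/2}$. Existence and the estimate are global in time. The dimension may be three. The perturbation $\Phi_0$ may have a fixed size, in the norm in which \cite{LWW1} requires $O(\eps^{1/6})$. As in \cite{LWW1}, the planar part of the data is prepared, although in a different way. We do not claim \eqref{rate} for the discontinuous data \eqref{Rie}, for which \cite{SZ} suggests a logarithmic loss.

The proof rests on a planar profile with two properties. Its residual is very small, and the negative part of its velocity gradient is integrable in time uniformly in $\eps$. An outgoing wave with the logarithmic mass found in \cite{SZ} would spoil both the second property and the rate. We prevent it by placing in the data an incoming $1$-wave, of size $O(\eps/x_1)$, which cancels the emission of the fan. This is the main new step. The remaining error is small in $L^1$, and finitely many linear corrections reduce it to a high power of $\eps$.

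Several tools come from earlier work. Hyperbolic correctors of the viscous error are due to Huang, Wang and Yang \cite{HWY} and are central in \cite{LWW1}, where they have zero initial data. The derivative correction that diagonalizes the viscosity in Section 2.2, and the $L^1$ estimate with an exponential weight in Section 2.4, appear in closely related forms in \cite{DHLX} for weak waves. An $L^2$ version of the weight is in \cite[Lemma 2.3]{LWW1}. Hopf--Cole profiles for rarefaction waves are used in \cite{HN}, and high-order approximation followed by a stability estimate is the scheme of \cite{GX}. Section 4 is a time-weighted form of the energy methods of \cite{MNd,MNh}.

Section 2 constructs the profile. Section 3 reduces Theorem \ref{T1} to an a priori estimate, which is proved in Section 4. Section 5 proves Theorem \ref{T2}.

Throughout, $\eps$ is sufficiently small. Constants may depend on $\gamma,\mu,\lambda,U_\pm$, but not on $\eps$ or on time. We write $\|\cdot\|$ for the norm of $L^2(\Omega_\eps)$.

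\section{Construction of the Solution Profile}

We use the variables and parameters
\begin{equation}\label{scale}
s=s_0+\frac t\eps,\quad y=\frac x\eps,\qquad s_0=\eps^{-1/4},\quad\kappa=\eps^{1/8},\quad s_1=\eps^{-8},\quad I=[s_0,2s_1].
\end{equation}
The inequality $s^{-1/2}\le\kappa$ for $s\ge s_0$ is used repeatedly. In this section $y$ stands for $y_1$, norms are taken over $\R$, and $\xi=y/s$. Put
\[
\cN(Z)=Z_s+\Lambda(Z)Z_y-A(Z)Z_{yy},\qquad\Lambda=\operatorname{diag}(\lambda_1,\lambda_2),\quad A=a\begin{pmatrix}1&1\\1&1\end{pmatrix},\quad a=\frac\nu{2\rho}.
\]
For $(\rho,u\mathbf e_1)=\mathbf U(Z)$, \eqref{coord} gives
\begin{equation}\label{equiv}
\rho_s+(\rho u)_y=\frac{k\rho}c(\cN_2-\cN_1),\qquad u_s+uu_y+\frac{p'(\rho)}\rho\rho_y-\frac\nu\rho u_{yy}=k(\cN_1+\cN_2).
\end{equation}
Our task is therefore to make $\cN(Z)$ small.

For a smooth function $f$ on $I\times\R$ and $m=m(s,\eps)>0$, we write $f=\cO_q(m)$ if for every $j\ge0$
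\[
\|\p_y^jf(s)\|_{L^q}\le C_j|\ln\eps|^{C_j}\,m\,s^{-j/2},\qquad s\in I.
\]
The Leibniz rule and $\|f\|_{L^\infty}\le\|f_y\|_{L^1}$ give
\begin{equation}\label{rules}
\cO_\infty(m)\,\cO_q(m')\subset\cO_q(mm'),\qquad\cO_1(m)\subset\cO_2(ms^{-1/4})\cap\cO_\infty(ms^{-1/2}).
\end{equation}
If $f=\cO_\infty(1)$ takes values in a fixed compact set near which $\Gamma$ is smooth, then $\Gamma(f)=\cO_\infty(1)$.

\subsection{Smooth Approximate Rarefaction Wave}

We have $1/\theta(\sigma)=\int_0^\infty e^{-\sigma v-v^2/2}dv$ and $\theta'=\theta(\theta-\sigma)>0$. Thus $\theta-\sigma$ is the mean of the probability density proportional to $e^{-\sigma v-v^2/2}$ on $v>0$, and its derivative is minus the variance. Hence
\begin{equation}\label{gmax}
0<g\le g(0)=\sqrt{2/\pi}.
\end{equation}
For $\sigma\ge1$, the quotient $\sigma/\theta=\int_0^\infty e^{-v-v^2/(2\sigma^2)}dv$ is a smooth positive function of $\sigma^{-2}\in[0,1]$ which equals $1$ at $0$. As $\sigma\to-\infty$, $\theta$ and its derivatives have Gaussian decay. Therefore
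\begin{equation}\label{gdec}
|g^{(j)}(\sigma)|\le C_j(1+|\sigma|)^{-1-j},\qquad\sigma\ne0,\quad j\ge0.
\end{equation}

Let $a_\pm=\nu/(2\rho_\pm)$ and $\sigma_\pm=\mp(y-w_\pm s)/\sqrt{2a_\pm s}$, and set
\[
W_\pm=w_\pm\mp\sqrt{2a_\pm/s}\;\theta(\sigma_\pm),\qquad e_\pm=\mp\sqrt{2a_\pm/s}\;g(\sigma_\pm).
\]
The functions $W_\pm$ are smooth and increasing in $y$. Since $\theta''=2\theta\theta'-\theta-\sigma\theta'$, they solve $v_s+vv_y=a_\pm v_{yy}$. Fix a smooth $\chi(\xi)\in[0,1]$, equal to $1$ to the left of the middle third of $[w_-,w_+]$ and to $0$ to its right. Define
\begin{equation}\label{W}
W=\chi W_-+(1-\chi)W_+=w^r(\xi)+e,\qquad e=\chi e_-+(1-\chi)e_+.
\end{equation}
We also put
\[
V^0=(0,W),\quad\bar a=a(V^0),\quad R_W=W_s+WW_y-\bar aW_{yy},\quad\ell=\sqrt s+\min_\pm|y-w_\pm s|.
\]

\begin{lemma}\label{LW}
For $s\ge s_0$ we have $W_y>0$ and $w_-<W<w_+$. For $j\ge0$ and $y\ne w_\pm s$,
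\begin{equation}\label{West}
|\p_y^je|\le C_j\ell^{-1-j},\qquad|e-e_--e_+|\le Cs^{-1},\qquad|\p_y^jR_W|\le C_js^{-1-j/2}\ell^{-2}.
\end{equation}
In particular $|\p_y^jW_y|\le C_js^{-1-j/2}$, and
\begin{equation}\label{WO}
W_y=\cO_1(1),\qquad W_{yy}=\cO_1(s^{-1}),\qquad R_W=\cO_1(s^{-3/2}).
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{gdec}, since $\ell$ is comparable to $s$ on the middle third. There $W_y=s^{-1}+O(s^{-2})>0$, and elsewhere $W=W_\pm$. So $W$ increases from $w_-$ to $w_+$. As $w^r$ is piecewise affine, the pointwise bounds on $\p_y^jW_y$ follow too.

Where $W=W_\pm$, we have $R_W=(a_\pm-\bar a)W_{yy}$. There $|\p_y^i(W-w_\pm)|\le C_i\ell s^{-1-i/2}$ and $|\p_y^iW_{yy}|\le C_i\ell^{-3}s^{-i/2}$, which gives the bound for $R_W$.

On the middle third, $W_\pm=\xi+e_\pm$. With $\mathcal Tf=f_s+(\xi f)_y$, the Burgers equations read $\mathcal Te_\pm=a_\pm e_{\pm yy}-e_\pm e_{\pm y}$. Since $\mathcal T$ commutes with multiplication by $\chi(\xi)$,
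\[
R_W=\chi\mathcal Te_-+(1-\chi)\mathcal Te_++ee_y-\bar ae_{yy}.
\]
The $j$th derivative of this is $O(s^{-3-j/2})$. Finally, \eqref{WO} follows from $\int\ell^{-1-j}dy\le C_js^{-j/2}$ for $j\ge1$.
\end{proof}

\subsection{Diagonalization of the Viscosity}

We look for $Z$ in the form $V+B(V)V_y$, where
\[
B=\frac a{2c}\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\text{so that}\quad\Lambda B-B\Lambda=A-a\,\mathrm{Id}.
\]
Define
\begin{gather*}
E(V)=\cN\big(V+B(V)V_y\big),\qquad\cP(V)=V_s+\Lambda(V)V_y-a(V)V_{yy},\\
\cK_Vf=B(V)f_y+B'(V)[f]V_y.
\end{gather*}
Since $Z_s=(\mathrm{Id}+\cK_V)V_s$, we have
\[
E(V)=(\mathrm{Id}+\cK_V)\big(\cP(V)-\Lambda(V)V_y+a(V)V_{yy}\big)+\Lambda(Z)Z_y-A(Z)Z_{yy}.
\]
Expand $\Lambda(Z)$ and $A(Z)$ about $V$, and sort the terms not containing $\cP$ by their total number of derivatives. The terms with one derivative cancel. Those with two are $(a\,\mathrm{Id}-B\Lambda+\Lambda B-A)V_{yy}=0$ and a quadratic form in $V_y$. Thus
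\begin{equation}\label{NF}
E(V)=(\mathrm{Id}+\cK_V)\cP(V)+\mathcal Q(V)[V_y,V_y]+\mathcal S(V).
\end{equation}
Here $\mathcal S(V)$ is a finite sum of terms
\begin{equation}\label{mono}
\Gamma(V,V_y)\,\p_y^{j_1}V_{i_1}\cdots\p_y^{j_n}V_{i_n},\qquad j_l\ge1,\quad j_1+\dots+j_n\ge3.
\end{equation}
The coefficients $\mathcal Q$ and $\Gamma$ do not depend on $\eps$, and are smooth for $V$ near $\{0\}\times[w_-,w_+]$ and $V_y$ near $0$.

Write $(Q_1,Q_2)(w)=Q(w)=\mathcal Q(0,w)[(0,1),(0,1)]$. For $V=V^0$, each term \eqref{mono} contains $W_y^3$, or $W_{yy}$ and another differentiated factor, or a derivative of $W$ of order at least three. By Lemma \ref{LW},
\begin{equation}\label{E0}
E(V^0)=Q(W)W_y^2+\cO_1(s^{-3/2}).
\end{equation}

Corrections to $V^0$ are governed by the triangular operator
\[
\cL z=\begin{pmatrix}z_{1s}+\lambda_1(0,W)z_{1y}-\bar az_{1yy}\\z_{2s}+(Wz_2)_y+\beta W_yz_1-\bar az_{2yy}\end{pmatrix}.
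\]
Write $z\in\mathcal Y(m)$ if $z=\cO_\infty(ms^{-1/2})$ and $z_y=\cO_1(ms^{-1/2})$. By \eqref{rules}, $\cO_1(m)\subset\mathcal Y(m)$. Call $V$ \emph{admissible} if $V-V^0\in\mathcal Y(\kappa)$ and $\cP(V)=\cO_1(s^{-1})$. Since $\cP(V^0)=(0,R_W)$, the function $V^0$ is admissible.

\begin{lemma}\label{Llin}
Let $V$ be admissible, and let $m,M$ be independent of $s$, with $m\le\kappa$ and $m\le M\le1$. If $z\in\mathcal Y(m)$ and $\cL z=\cO_1(M/s)$, then $V+z$ is admissible and
\[
E(V+z)=E(V)+\cL z+\cO_1(\kappa M/s).
\]
\end{lemma}

\begin{proof}
For $0\le\vartheta\le1$ let $V_\vartheta=V+\vartheta z$. Then $V_\vartheta-V^0$ and $\p_yV_\vartheta$ are uniformly small, so all coefficients are defined and are $\cO_\infty(1)$. Also
\begin{equation}\label{Vth}
\p_yV_\vartheta\in\cO_\infty(s^{-1})\cap\cO_1(1),\qquad\p_y^2V_\vartheta=\cO_1(s^{-1}).
\end{equation}
Put $v=V-V^0$. As $\Lambda$ is affine,
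\begin{align*}
\cP(V+z)-\cP(V)-\cL z={}&\Lambda'[v+z]z_y+\Lambda'[z]v_y\\
&-(a(V+z)-\bar a)z_{yy}-(a(V+z)-a(V))V_{yy}.
\end{align*}
The first two terms are $\cO_1(\kappa m/s)$. The last two are $\cO_1(ms^{-3/2})\subset\cO_1(\kappa m/s)$. In particular $V+z$ is admissible.

We turn to the other terms of \eqref{NF}. The operator $\cK_{V+z}$ maps $\cO_1(M/s)$ into $\cO_1(Ms^{-3/2})$, and $(\cK_{V+z}-\cK_V)\cP(V)=\cO_1(ms^{-2})$. For the terms $\mathcal Q$ and $\mathcal S$, evaluate them at $V_\vartheta$ and differentiate in $\vartheta$. Two kinds of products arise.

In the first kind, $z$ multiplies a monomial with at least two derivatives in total, and that monomial is $\cO_1(s^{-1})$ by \eqref{Vth}. The second kind contains $\p_y^jz=\cO_1(ms^{-j/2})$ with $j\ge1$. Then either $j\ge3$, or there is another differentiated factor, which is $\cO_\infty(s^{-1})$. Both kinds are $\cO_1(ms^{-3/2})$, and the lemma follows.
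\end{proof}

\subsection{Incoming Hyperbolic Wave}

The first term in \eqref{E0} is only $\cO_1(1/s)$, with no small factor. We remove it by a wave that vanishes to the left of the fan, which is the side on which $1$-characteristics leave.

Let $w^\kappa$ be the convolution of $w^r$ with a standard mollifier supported in $[-\kappa,\kappa]$. Then $\zeta=(w^\kappa)'$ is supported in $J=[w_--\kappa,w_++\kappa]$, and
\begin{equation}\label{moll}
|w^\kappa-w^r|\le\kappa,\qquad\|\zeta-\mathbf 1_{[w_-,w_+]}\|_{L^1}\le C\kappa.
\end{equation}
For $\xi\ge w_--\kappa$ we have $\xi-\lambda_1(0,w^\kappa)\ge2c_--2\kappa\ge c_-$. We may therefore define smooth functions $G_1(\xi)$, $G_2(\xi)$ by
\begin{equation}\label{G}
\begin{gathered}
\big(\xi-\lambda_1(0,w^\kappa)\big)G_1'+G_1=Q_1(w^\kappa)\zeta^2,\qquad G_1=0\ \text{ for }\xi\le w_--\kappa,\\
G_2=-Q_2(w^\kappa)\zeta^2-\beta\zeta G_1.
\end{gathered}
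\end{equation}
The incoming hyperbolic wave is
\[
D(s,y)=s^{-1}\big(G_1(\xi),\ \ln(s/s_0)\,G_2(\xi)\big).
\]

\begin{lemma}\label{LD}
We have $D\in\mathcal Y(\kappa)$, $D=\cO_2(s^{-1/2})$ and $\cL D+Q(W)W_y^2=\cO_1(\kappa/s)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra of functions $f(\xi)$, depending on $\kappa$, such that
\[
\|f^{(j)}\|_{L^\infty}+\|f^{(j+1)}\|_{L^1}\le C_j\kappa^{-j}\qquad(j\ge0).
\]
It contains $\zeta$ and all smooth functions of $w^\kappa$. Since $\kappa s\ge\sqrt s$, each $f\in\mathcal A$ satisfies $f(y/s)=\cO_\infty(1)$ and $\p_y[f(y/s)]=\cO_1(1)$.

On $J$, Gronwall's inequality bounds $G_1$, and differentiation of \eqref{G} gives $|G_1^{(j+1)}|\le C_j\kappa^{-j}$. To the right of $J$, $G_1$ is a bounded constant times $(\xi-u_++c_+)^{-1}$. Hence $G_1,G_2\in\mathcal A$, and both are bounded in $L^2$. It follows that
\[
D=\cO_\infty(s^{-1}),\qquad D_y=\cO_1(s^{-1}),\qquad D=\cO_2(s^{-1/2}),
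\]
which proves the first two assertions.

By \eqref{West} and \eqref{moll}, the difference $W-w^\kappa(y/s)$ is bounded by $C\kappa$, and so is the $L^1$ norm of its first derivative. Its second derivative is $\cO_1(s^{-1})$. Therefore
\[
W-w^\kappa=\cO_\infty(\kappa),\qquad W_y-\zeta/s=\cO_1(\kappa).
\]
In $\cL D+Q(W)W_y^2$ we may thus replace $W$ by $w^\kappa$ and $W_y$ by $\zeta/s$, with an error $\cO_1(\kappa/s)$. The term $\bar aD_{yy}=\cO_1(s^{-3/2})$ is also such an error. By \eqref{G}, the first component of what remains is zero, and the second is
\[
s^{-1}\ln(s/s_0)\,\p_y\big[(w^\kappa-\xi)G_2\big].
\]
By \eqref{moll}, $\kappa^{-1}(w^\kappa-\xi)$ satisfies on $J$ the bounds defining $\mathcal A$. Since $G_2$ is supported in $J$, we get $\kappa^{-1}(w^\kappa-\xi)G_2\in\mathcal A$. So the last expression is $\cO_1(\kappa/s)$.
\end{proof}

\subsection{Higher-Order Corrections}

\begin{lemma}\label{LL1}
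Let $F=\cO_1(m/s)$ with $m$ independent of $s$. Then the solution of $\cL z=F$, $z(s_0)=0$, satisfies $z=\cO_1(m)$.
\end{lemma}

\begin{proof}
We solve first for $z_1$ and then for $z_2$. Both equations are scalar and uniformly parabolic, and their coefficients have bounded derivatives of all orders. So $z$ is smooth and belongs to $C(I;W^{j,1})$ for all $j$. Only the dependence on $\eps$ is at issue.

\emph{Step 1: the $L^1$ norm.} Let $N=|\beta|/c_-$ and $\varphi=e^{N(W-w_-)}$, so that $1\le\varphi\le C$. At $V^0$ we have $\lambda_1=W-2c$, $c\ge c_-$ and $\p_y\lambda_1=\beta W_y$. By Lemma \ref{LW},
\[
\varphi_s+(\lambda_1\varphi)_y=N\varphi(W_s+WW_y)+(\beta-2cN)\varphi W_y\le Cs^{-3/2}-|\beta|W_y,
\]
and $|(\bar a\varphi)_{yy}|+|\bar a_{yy}|\le Cs^{-3/2}$. Kato's inequality $\operatorname{sgn}(v)v_{yy}\le|v|_{yy}$ now gives
\begin{align*}
\frac d{ds}\int\varphi|z_1|\,dy&\le\int\big(Cs^{-3/2}|z_1|-|\beta|W_y|z_1|+C|F_1|\big)dy,\\
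\frac d{ds}\int|z_2|\,dy&\le\int\big(Cs^{-3/2}|z_2|+|\beta|W_y|z_1|+|F_2|\big)dy.
\end{align*}
Adding these and using Gronwall's inequality, we get $\|z(s)\|_{L^1}\le C\int_I\|F\|_{L^1}ds\le Cm|\ln\eps|^C$.

\emph{Step 2: derivatives.} Each component solves an equation
\[
v_s+bv_y+b_0v-\bar av_{yy}=f,\quad v(s_0)=0,\qquad|\p_y^i(b_y,\bar a_y,b_0)|\le C_is^{-1-i/2}.
\]
We claim that for $S\in I$ and $j\ge0$,
\begin{equation}\label{smooth}
S^{j/2}\|\p_y^jv(S)\|_{L^1}\le C_j\sup_{s\in I\cap[S/2,S]}\Big(\|v\|_{L^1}+\sum_{i\le j+1}s^{1+i/2}\|\p_y^if\|_{L^1}\Big).
\end{equation}
The lemma follows by applying this to $z_1$ with $f=F_1$, and then to $z_2$ with $f=F_2-\beta W_yz_1$.

Let $X(s,\sigma)$ solve $X_s=b(s,X)$ with $X(S,\sigma)=\sqrt S\sigma$. On $I\cap[S/2,S]$, the variational equations show that $S^{-1/2}X_\sigma$ is bounded above and below by positive constants, and that all its $\sigma$-derivatives are bounded. Hence $\hat v(\tau,\sigma)=v(S\tau,X(S\tau,\sigma))$ satisfies
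\[
\hat v_\tau=\alpha_2\hat v_{\sigma\sigma}+\alpha_1\hat v_\sigma+\alpha_0\hat v+S\hat f,\qquad\tau_0:=\max\{\tfrac12,s_0/S\}\le\tau\le1.
\]
Here $\alpha_2=S\bar a/X_\sigma^2\ge1/C$, $\alpha_1=-S\bar aX_{\sigma\sigma}/X_\sigma^3$ and $\alpha_0=-Sb_0$. These coefficients and all their $\sigma$-derivatives are bounded independently of $S$ and $\eps$.

For $n\in\mathbb Z$, the function $v_n=\hat v/\cosh(\sigma-n)$ solves an equation of the same type, uniformly in $n$, with source $f_n=S\hat f/\cosh(\sigma-n)$. Its $H^j$ energy inequality is
\[
\tfrac12\tfrac d{d\tau}\|v_n\|_{H^j}^2+c_0\|v_n\|_{H^{j+1}}^2\le C\|v_n\|_{H^j}^2+\|f_n\|_{H^j}\|v_n\|_{H^j}.
\]
Since $L^1\subset H^{-1}$, interpolation gives $\|v_n\|_{H^j}^{j+2}\le C\|v_n\|_{H^{j+1}}^{j+1}\|v_n\|_{L^1}$. Consequently, for $R\ge1$,
\[
R\|v_n\|_{H^j}^2\le c_0\|v_n\|_{H^{j+1}}^2+CR^{(j+3)/2}\|v_n\|_{L^1}\|v_n\|_{H^j}.
\]
Taking for $R$ a large multiple of $(\tau-\frac12)^{-1}$, we obtain
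\[
\tfrac d{d\tau}\big[(\tau-\tfrac12)^{(j+3)/2}\|v_n\|_{H^j}\big]\le C\|v_n\|_{L^1}+C\|f_n\|_{W^{j+1,1}}.
\]
The bracket vanishes at $\tau_0$. Integrate over $[\tau_0,1]$ and sum over $n$, using $\|\p_\sigma^j\hat v\|_{L^1}\le C\sum_n\|v_n\|_{H^j}$ and $\sum_n1/\cosh(\sigma-n)\le C$. Returning to the variable $y$ gives \eqref{smooth}.
\end{proof}

\subsection{Approximate Solution Profile}

Set $V^1=V^0+D$. By \eqref{E0}, Lemma \ref{LD}, and Lemma \ref{Llin} with $(m,M)=(\kappa,1)$, the function $V^1$ is admissible and $E(V^1)=\cO_1(\kappa/s)$. For $1\le n\le16$ define
\[
\cL z^n=-E(V^n),\qquad z^n(s_0)=0,\qquad V^{n+1}=V^n+z^n.
\]
Lemmas \ref{LL1} and \ref{Llin}, with $m=M=\kappa^n$, show inductively that $V^{n+1}$ is admissible and
\begin{equation}\label{iter}
z^n=\cO_1(\kappa^n),\qquad E(V^{n+1})=\cO_1(\kappa^{n+1}/s).
\end{equation}
Let $\chi_1(s)\in[0,1]$ be smooth, equal to $1$ for $s\le s_1$ and to $0$ for $s\ge\frac32s_1$, with $|\chi_1'|\le C/s_1$. The profile is defined for all $s\ge s_0$ by
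\[
Y=V^{17}+B(V^{17})V^{17}_y-V^0,\qquad\tilde Z=V^0+\chi_1Y,\qquad\tilde U=(\tilde\rho,\tilde u\mathbf e_1)=\mathbf U(\tilde Z).
\]
Its initial value does not involve the $z^n$. It is
\begin{equation}\label{data0}
\tilde U_0^\eps(x_1)=\mathbf U\big(V_{\rm in}+B(V_{\rm in})V_{\rm in}'\big)\big|_{y=x_1/\eps},\qquad V_{\rm in}(y)=\big(s_0^{-1}G_1(y/s_0),\,W(s_0,y)\big).
\end{equation}
Denote the residuals by
\[
f_1=\tilde\rho_s+(\tilde\rho\tilde u)_y,\qquad f_2=\tilde u_s+\tilde u\tilde u_y+\frac{p'(\tilde\rho)}{\tilde\rho}\tilde\rho_y-\frac\nu{\tilde\rho}\tilde u_{yy}.
\]

\begin{proposition}\label{Pprof}
For $s\ge s_0$ and $1\le j\le3$,
\begin{gather}
\|\tilde Z-V^0\|_{L^\infty}\le C\eps^{1/10}s^{-1/2},\qquad\|\tilde Z-V^0\|_{L^2}\le Cs^{-1/4},\label{P1}\\
|\p_y^j\tilde U|\le Cs^{-(1+j)/2},\qquad|\tilde\rho_s|\le Cs^{-1}.\label{P2}
\end{gather}
Moreover,
\begin{equation}\label{P3}
\int_{s_0}^\infty\|\min\{\tilde u_y,0\}\|_{L^\infty}ds\le C,\qquad\int_{s_0}^\infty\sum_{j=0}^2s^{j/2}\|\p_y^j(f_1,f_2)\|_{L^2}\,ds\le C\eps^2.
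\end{equation}
\end{proposition}

\begin{proof}
We have $Y=D+\sum z^n+B(V^{17})V^{17}_y$. Lemma \ref{LD}, \eqref{iter} and \eqref{Vth} give
\[
Y\in\cO_\infty(\kappa s^{-1/2})\cap\cO_2(\kappa^{1/2}s^{-1/4}).
\]
The powers of $\kappa$ absorb the logarithms. With Lemma \ref{LW}, this proves \eqref{P1} and the first part of \eqref{P2}. Next,
\[
\tilde u_y=kW_y+k\chi_1(Y_1+Y_2)_y\ge-C\eps^{1/10}s^{-1}\mathbf 1_I(s).
\]
Since $\int_Ids/s\le C|\ln\eps|$, the first part of \eqref{P3} follows.

For the residual, put
\[
\mathcal H(Y)=\Lambda'[Y](V^0+Y)_y-\big(A(V^0+Y)-A(V^0)\big)(V^0+Y)_{yy}.
\]
Then
\[
\cN(\tilde Z)=\chi_1E(V^{17})+(1-\chi_1)\cN(V^0)+\big[\chi_1'Y+\mathcal H(\chi_1Y)-\chi_1\mathcal H(Y)\big].
\]
The first term is $\cO_2(\kappa^{17}s^{-5/4})$, and $\kappa^{16}=\eps^2$. The bracket is supported in $s_1\le s\le2s_1$ and is $\cO_2(\kappa^{1/2}s^{-5/4})$. By Lemma \ref{LW}, $\cN(V^0)=(-\bar aW_{yy},R_W)$ satisfies $\|\p_y^j\cN(V^0)\|_{L^2}\le C_js^{-5/4-j/2}$ for all $s\ge s_0$. In view of \eqref{equiv},
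\[
s^{j/2}\|\p_y^j(f_1,f_2)\|_{L^2}\le C\big(\eps^2+\mathbf 1_{\{s\ge s_1\}}\big)s^{-5/4},\qquad j\le2.
\]
As $s_1^{-1/4}=\eps^2$, this completes \eqref{P3}. It also gives $|f_1|\le Cs^{-3/2}$, and hence the bound for $\tilde\rho_s$.
\end{proof}

\section{Reformulation of the Problem}

From now on $y\in\Omega_\eps$, and the profile depends on $(s,y_1)$. Set $\Phi=(\phi,\Psi)=U^\eps-\tilde U$ with $\Psi=(\psi_1,\dots,\psi_d)$, and let $\Pi''(\rho)=p'(\rho)/\rho$. In the variables \eqref{scale}, the system \eqref{NS} becomes
\begin{equation}\label{pert}
\begin{cases}
\phi_s+\bu\cdot\nabla\phi+\tilde\rho\div\Psi=L_1+N_1-f_1,\\
\Psi_s+\tilde u\,\p_1\Psi+\Pi''(\tilde\rho)\nabla\phi-\tilde\rho^{-1}\mathbb L\Psi=L_2+N_2-f_2\mathbf e_1,
\end{cases}
\end{equation}
with $\Phi(s_0)=\Phi_0$, where
\begin{align*}
L_1&=-\psi_1\tilde\rho_{y_1}-\phi\tilde u_{y_1},\qquad\qquad N_1=-\phi\div\Psi,\\
L_2&=\big[-\psi_1\tilde u_{y_1}-(\Pi''(\rho)-\Pi''(\tilde\rho))\tilde\rho_{y_1}+\nu(\rho^{-1}-\tilde\rho^{-1})\tilde u_{y_1y_1}\big]\mathbf e_1,\\
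N_2&=-\Psi\cdot\nabla\Psi-(\Pi''(\rho)-\Pi''(\tilde\rho))\nabla\phi+(\rho^{-1}-\tilde\rho^{-1})\mathbb L\Psi.
\end{align*}
We work in the space
\[
\mathcal X(S)=\{\Phi\in C([s_0,S];H^2):\ \nabla\Psi\in L^2(s_0,S;H^2)\}.
\]
For a constant $\omega_0\ge1$ fixed in Section 4, put
\[
\omega(s)=\min\{\omega_0+s-s_0,\ \eps^{-2}\},\qquad\cM^2=\|\Phi\|^2+\omega^2\|\nabla^2\Phi\|^2.
\]
We take $\eps$ so small that $\omega_0\le s_0$. Then $\omega_0\le\omega\le s$ and $0\le\omega'\le1$. After division of lengths by $\sqrt\omega$, the periods of $\Omega_\eps$ are still at least $1$. The Sobolev inequalities therefore hold with uniform constants in the form
\begin{equation}\label{Sob}
\|v\|_{L^\infty}\le C\omega^{-d/4}\big(\|v\|+\omega\|\nabla^2v\|\big),\qquad\|v\|_{L^4}\le C\omega^{-d/8}\big(\|v\|+\omega^{1/2}\|\nabla v\|\big).
\end{equation}

\begin{proposition}\label{Pglob}
There are $\omega_0,\eps_0,\eta_0$ such that, for $\eps<\eps_0$ and $\eta\le\eta_0$, the problem \eqref{pert} has a unique solution belonging to $\mathcal X(S)$ for every $S$. It satisfies $\rho\ge\rho_-/2$ and $\sup_{s\ge s_0}\cM(s)\le C(\eta+\eps)$.
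\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}, given Proposition \ref{Pglob}]
Existence, uniqueness and regularity follow from the proposition and the regularity of $\tilde U$. In this proof all norms refer to the variable $x$. By \eqref{Sob},
\begin{equation}\label{f1}
\|\Phi\|_{L^2(\Omega)}\le C\eps^{d/2}\quad(t\ge0),\qquad\|\Phi\|_{L^\infty}\le C_h(\eta+\eps)\eps^{d/4}\quad(t\ge h).
\end{equation}
Put $\delta=\eps s_0=\eps^{3/4}$, so that $s=(t+\delta)/\eps$ and $\xi=x_1/(t+\delta)$. By \eqref{West} and \eqref{P1},
\begin{equation}\label{f2}
\|\tilde U-U^r(t+\delta)\|_{L^\infty}\le\frac{C\eps^{1/2}}{(t+\delta)^{1/2}},\qquad\|\tilde U-U^r(t+\delta)\|_{L^2(\Omega)}\le\frac{C\eps^{3/4}}{(t+\delta)^{1/4}}.
\end{equation}
The difference $U^r(t+\delta)-U^r(t)$ is bounded by $C\min\{1,\delta/t\}$ and is supported in $|x_1|\le C(t+\delta)$. Its $L^2$ norm at $t=0$ is thus $O(\eps^{3/8})$. For $t\ge h$, its $L^2$ and $L^\infty$ norms are at most $C_h\eps^{3/4}$. With \eqref{f1} and \eqref{f2}, this proves the bound on the data and \eqref{rate} for $q=2,\infty$. The other $q$ follow by interpolation.

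By \eqref{coord}, \eqref{West} and \eqref{P1}, for $t\ge h$,
\[
|\tilde u-u^r(t+\delta)-k\mathcal C^\eps(t+\delta)|\le Cs^{-1}+C\eps^{1/10}s^{-1/2}\le C_h\eps^{3/5}.
\]
By \eqref{gdec}, $|\p_t\mathcal C^\eps|\le C_h$ almost everywhere for $t\ge h$. Removing the shift $\delta$ therefore costs $C_h\eps^{3/4}$, and \eqref{corner} follows from \eqref{f1}.

The two terms of $\mathcal C^\eps$ have opposite signs, and $l_->l_+$. So \eqref{gmax} gives $|\mathcal C^\eps|\le g(0)l_-/t$. At $x_1=w_-t$, equality holds up to $O(\eps/t)$ by \eqref{gdec}. Now \eqref{corner} implies \eqref{const}.
\end{proof}

We use the standard local theory in the same form as \cite{LWW1,LWW2}. For fixed $\eps$ and $H^2$ data with density bounded away from zero, \eqref{pert} has a unique local solution in $\mathcal X$. It continues as long as its $H^2$ norm stays bounded and its density stays away from zero.

\begin{proposition}[a priori estimate]\label{Papr}
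There are $\omega_0,\eta_1,C_*>0$, independent of $S$ and of small $\eps$, such that every solution $\Phi\in\mathcal X(S)$ of \eqref{pert} with $\sup_{[s_0,S]}\cM\le\eta_1$ satisfies $\rho\ge\rho_-/2$ and $\sup_{[s_0,S]}\cM\le C_*(\eta+\eps)$.
\end{proposition}

Since $\cM(s_0)\le C\omega_0\eta$ and $\|\Phi\|_{H^2}\le C\cM$, Proposition \ref{Pglob} follows by continuity once $C\omega_0\eta_0+C_*(\eta_0+\eps_0)\le\eta_1/2$.

\section{A Priori Estimates}

We prove Proposition \ref{Papr}. Take $\eta_1\le1$ so small that \eqref{Sob} and \eqref{P1} give $\rho_-/2\le\rho\le2\rho_+$ and $|\bu|\le C$. Until $\omega_0$ is chosen, all constants are independent of it. Define
\[
\cD^2=\omega^{-1}\cM^2+\omega^2\|\nabla^3\Psi\|^2,\qquad\cR=\sum_{j=0}^2s^{j/2}\|\nabla^j(f_1,f_2)\|.
\]
The cross-section of $\Omega_\eps$ has measure $\eps^{1-d}$, so \eqref{P3} gives
\begin{equation}\label{Rint}
\int_{s_0}^\infty\cR\,ds\le C\eps^{2-(d-1)/2}\le C\eps.
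\end{equation}
By interpolation, $\|\nabla^j\Phi\|\le\omega^{-j/2}\cM$ for $j\le2$. Also $\cM\le\omega^{1/2}\cD$. As $d\ge2$, \eqref{Sob} yields
\begin{equation}\label{emb}
\omega^{1/2}\|\Phi\|_{L^\infty}+\omega^{3/4}\|\nabla\Phi\|_{L^4}\le C\cM,\qquad\omega^{1/2}\|\nabla\Psi\|_{L^\infty}+\omega^{3/4}\|\nabla^2\Psi\|_{L^4}\le C\cD.
\end{equation}

For a smooth function $\Gamma$, \eqref{P2} gives $|\nabla(\Gamma(\rho)-\Gamma(\tilde\rho))|\le C|\nabla\phi|+C\omega^{-1}|\phi|$. Using \eqref{P2} again, we find
\begin{equation}\label{Lest}
\|\nabla(L_1,L_2)\|\le C\omega^{-3/2}\cM,\qquad\|\nabla^2L_1\|\le C\omega^{-2}\cM.
\end{equation}
By \eqref{emb}, the nonlinear terms satisfy
\begin{equation}\label{N1}
\begin{aligned}
\|\nabla(N_1,N_2,\Psi\cdot\nabla\phi)\|&\le C\|\nabla\Phi\|_{L^4}\big(\|\nabla\Phi\|_{L^4}+\|\nabla^2\Psi\|_{L^4}\big)\\
&\quad+C\|\Phi\|_{L^\infty}\big(\omega^{-1}\|\nabla\Phi\|+\|\nabla^2\Phi\|+\|\nabla^3\Psi\|\big)\\
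&\le C\omega^{-1}\cM\cD
\end{aligned}
\end{equation}
and
\begin{equation}\label{N2}
\begin{aligned}
&\|\nabla^2N_1\|+\|[\nabla^2,\Psi\cdot\nabla]\phi\|\\
&\quad\le C\big(\|\nabla\Psi\|_{L^\infty}\|\nabla^2\phi\|+\|\nabla\phi\|_{L^4}\|\nabla^2\Psi\|_{L^4}+\|\phi\|_{L^\infty}\|\nabla^3\Psi\|\big)\\
&\quad\le C\omega^{-3/2}\cM\cD.
\end{aligned}
\end{equation}

Write $\Gamma(\rho|\tilde\rho)=\Gamma(\rho)-\Gamma(\tilde\rho)-\Gamma'(\tilde\rho)\phi$. The relative energy $\mathcal E_0=\int\big(\frac12\rho|\Psi|^2+\Pi(\rho|\tilde\rho)\big)dy$ is comparable to $\|\Phi\|^2$.

\begin{lemma}\label{L41}
We have $\sup_{[s_0,S]}\|\Phi\|\le C(\eta+\eps)$ and $\mathcal E_0'\le C\omega^{-1}\|\Phi\|^2+C\cM\cR$.
\end{lemma}

\begin{proof}
Multiply the second equation of \eqref{pert} by $\rho\Psi$ and use the continuity equation. With $P=\int\rho\Psi\cdot\nabla(\Pi'(\rho)-\Pi'(\tilde\rho))\,dy$, this gives
\[
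\frac d{ds}\int\frac\rho2|\Psi|^2dy=-P+\int\Big(\Psi\cdot\mathbb L\Psi-\rho\tilde u_{y_1}\psi_1^2-\frac\nu{\tilde\rho}\tilde u_{y_1y_1}\phi\psi_1-\rho\psi_1f_2\Big)dy.
\]
The equations for $\rho$ and $\tilde\rho$ give
\[
\frac d{ds}\int\Pi(\rho|\tilde\rho)\,dy=P-\int\big(\tilde u_{y_1}p(\rho|\tilde\rho)+\Pi''(\tilde\rho)\phi f_1\big)dy.
\]
Since $\int\Psi\cdot\mathbb L\Psi\,dy\le0$ and $0\le p(\rho|\tilde\rho)\le C\phi^2$, the sum satisfies
\[
\mathcal E_0'\le C\big(\|\min\{\tilde u_{y_1},0\}\|_{L^\infty}+s^{-3/2}\big)\mathcal E_0+C\cR\,\mathcal E_0^{1/2}.
\]
The first assertion follows from Gronwall's inequality, \eqref{P3} and \eqref{Rint}. The second follows from \eqref{P2}.
\end{proof}

\begin{lemma}\label{L42}
Let $\mathcal E_2=\frac12\int\big(\Pi''(\tilde\rho)|\nabla^2\phi|^2+\tilde\rho|\nabla^2\Psi|^2\big)dy$. Then
\[
(\omega^2\mathcal E_2)'+\frac\mu2\omega^2\|\nabla^3\Psi\|^2\le C_1\omega^{-1}\cM^2+C\cM\cD^2+C\cM\cR.
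\]
\end{lemma}

\begin{proof}
Apply $\p_{ij}$ to \eqref{pert}, multiply the two equations by $\Pi''(\tilde\rho)\p_{ij}\phi$ and $\tilde\rho\,\p_{ij}\Psi$, integrate, and sum over $i,j$. The computation for the transport term is justified by mollification and Friedrichs' commutator lemma. The viscosity contributes at least $\mu\|\nabla^3\Psi\|^2$. The other terms fall into five groups.

(a) The principal acoustic terms add up to $p'(\tilde\rho)\div(\p_{ij}\phi\,\p_{ij}\Psi)$. Integrate this and the principal transport terms by parts. Together with the time derivatives of the weights, they are bounded by
\[
C\big(\omega^{-1}+\|\nabla\Psi\|_{L^\infty}\big)\|\nabla^2\Phi\|^2\le C\omega^{-3}\cM^2+C\omega^{-2}\cM\cD^2.
\]

(b) The commutators of $\p_{ij}$ with the coefficients $\tilde u$, $\tilde\rho$, $\Pi''(\tilde\rho)$ of the first-order terms have norm at most $C\omega^{-2}\cM$. So does $\nabla^2L_1$. The commutator $[\p_{ij},\tilde\rho^{-1}]\mathbb L\Psi$ has norm at most $C\omega^{-1}\|\nabla^3\Psi\|+C\omega^{-2}\cM$. These terms contribute at most $\frac\mu4\|\nabla^3\Psi\|^2+C\omega^{-3}\cM^2$.

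(c) The terms in \eqref{N2} are paired with $\nabla^2\phi$ and contribute at most $C\omega^{-2}\cM\cD^2$.

(d) In the terms with $L_2+N_2$ we integrate by parts once. By \eqref{Lest} and \eqref{N1}, they are bounded by
\[
C\|\nabla(L_2+N_2)\|\big(\|\nabla^3\Psi\|+\omega^{-2}\cM\big)\le\frac\mu4\|\nabla^3\Psi\|^2+C\omega^{-3}\cM^2+C\omega^{-2}\cM\cD^2.
\]

(e) The residuals contribute at most $C\omega^{-2}\cM\cR$.

Multiply the resulting inequality by $\omega^2$, and use $2\omega\omega'\mathcal E_2\le C\omega^{-1}\cM^2$.
\end{proof}

\begin{lemma}\label{L43}
Let $\mathcal I=\sum_i\int\p_i\Psi\cdot\nabla\p_i\phi\,dy$. Then $|\mathcal I|\le\omega^{-3/2}\cM^2$, and for some $c_1>0$
\[
(\omega\mathcal I)'+c_1\omega\|\nabla^2\phi\|^2\le C\omega\|\nabla^2\Psi\|^2+C\omega^{-1/2}\cD^2+C\cM\cR.
\]
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. Integration by parts gives
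\[
\mathcal I'=\sum_i\int\big(\p_i\Psi_s\cdot\nabla\p_i\phi-\p_i\div\Psi\,\p_i\phi_s\big)dy.
\]
Put $\Xi=\omega^{-3/2}\cM+\omega^{-1}\cM\cD+\omega^{-1/2}\cR$. By \eqref{pert}, \eqref{Lest} and \eqref{N1},
\begin{align*}
\|\p_i\Psi_s+\Pi''(\tilde\rho)\nabla\p_i\phi\|&\le C\big(\|\nabla^2\Psi\|+\|\nabla^3\Psi\|+\Xi\big),\\
\|\p_i\phi_s\|&\le C\big(\|\nabla^2\Phi\|+\Xi\big).
\end{align*}
Young's inequality then yields
\[
\mathcal I'+c_1\|\nabla^2\phi\|^2\le C\|\nabla^2\Psi\|^2+C\|\nabla^3\Psi\|^2+C\omega^{-1}\cM\,\Xi.
\]
Multiply by $\omega$. Since $\cM\le1$, we have $|\omega'\mathcal I|+\omega\|\nabla^3\Psi\|^2+\cM\Xi\le C\omega^{-1/2}\cD^2+\cM\cR$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Papr}]
Let $K=(C_1+1)/c_1$ and $\mathcal G=\mathcal E_0+\omega^2\mathcal E_2+K\omega\mathcal I$. Lemmas \ref{L41}--\ref{L43} give
\begin{align*}
\mathcal G'+\omega^{-1}\cM^2+\frac\mu2\omega^2\|\nabla^3\Psi\|^2\le{}&C\omega^{-1}\|\Phi\|^2+C\omega\|\nabla^2\Psi\|^2\\
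&+C(\omega_0^{-1/2}+\eta_1)\cD^2+C\cM\cR.
\end{align*}
By interpolation and Young's inequality,
\[
C\omega\|\nabla^2\Psi\|^2\le C\big(\omega^{-1}\|\Psi\|^2\big)^{1/3}\big(\omega^2\|\nabla^3\Psi\|^2\big)^{2/3}\le\frac\mu4\omega^2\|\nabla^3\Psi\|^2+C\omega^{-1}\|\Psi\|^2.
\]
Now fix $\omega_0$ large and $\eta_1$ small. The term with $\cD^2$ is then absorbed on the left. Also $\mathcal G$ is comparable to $\cM^2$, because $\omega|\mathcal I|\le\omega_0^{-1/2}\cM^2$. Thus, for some $c_2>0$,
\[
\mathcal G'+c_2\omega^{-1}\mathcal G\le C\omega^{-1}\|\Phi\|^2+C\cM\cR.
\]
Use the integrating factor $\exp(c_2\int\omega^{-1}ds)$, Lemma \ref{L41} and \eqref{Rint}. We obtain
\[
\sup_{[s_0,S]}\cM^2\le C\omega_0^2\eta^2+C(\eta+\eps)^2+C\eps\sup_{[s_0,S]}\cM.
\]
This proves Proposition \ref{Papr}, and with it Theorem \ref{T1}.
\end{proof}

\section{Optimality of the Rate}

\begin{proof}[Proof of Theorem \ref{T2}]
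We test the equations in a strip of width $2\sqrt\eps$ along the leading edge of the fan. Put $b=u_+-c_+$ and
\[
P_0(U)=\rho u_1-b\rho,\qquad P_1(U)=\rho u_1^2+p(\rho)-b\rho u_1-w_+P_0(U).
\]
Since $b+w_+=2u_+$ and $bw_+=u_+^2-c_+^2$, the gradient of $P_1$ vanishes at $U_+$.

Fix $\chi\in C_c^\infty(h,T)$ with $\int\chi(t)t^{-1}dt=1$, and $\vartheta\in C_c^\infty(-1,1)$ with $\vartheta(0)=1$. For $\sqrt\eps<(w_+-w_-)h$, let
\[
\varphi(t,x)=\chi(t)\,\vartheta\Big(\frac{x_1-w_+t}{\sqrt\eps}\Big),\qquad\Sigma_t=\{x\in\Omega:|x_1-w_+t|<\sqrt\eps\}.
\]
In $\Sigma_t$, the distribution $\p_1^2u^r$ is a Dirac mass of weight $-k/t$ at $x_1=w_+t$. Test the first momentum equation minus $b$ times the mass equation with $\varphi$, and subtract the corresponding identity for the Euler solution $U^r$. As $\varphi$ does not depend on the periodic variables, the result is
\begin{equation}\label{test}
\begin{aligned}
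\iint\Big[&\big(P_0(U)-P_0(U^r)\big)(\varphi_t+w_+\p_1\varphi)+\big(P_1(U)-P_1(U^r)\big)\p_1\varphi\\
&+\nu\eps(u_1-u^r)\p_1^2\varphi\Big]dx\,dt=-\nu\eps\iint u^r\p_1^2\varphi\,dx\,dt=k\nu\eps.
\end{aligned}
\end{equation}
In $\Sigma_t$ we have $|U^r-U_+|\le C\sqrt\eps$, and hence $|\nabla P_1(U^r)|\le C\sqrt\eps$. Taylor's formula at $U^r$ and the boundedness of $U$ give
\[
|P_1(U)-P_1(U^r)|\le C\sqrt\eps\,|U-U^r|+C|U-U^r|^2.
\]
Here $C$ also depends on $h,T,M$. Furthermore $|\varphi_t+w_+\p_1\varphi|+\sqrt\eps|\p_1\varphi|+\eps|\p_1^2\varphi|\le C$.

Let $\alpha=\eps^{-1/2-1/(2q)}\operatorname{ess\,sup}_{h<t<T}\|U-U^r\|_{L^q(\Omega)}$. Since $|\Sigma_t|=2\sqrt\eps$ and $q\ge2$, \eqref{test} and H\"older's inequality give
\[
k\nu\eps\le C\int_h^T\!\!\int_{\Sigma_t}\big(|U-U^r|+\eps^{-1/2}|U-U^r|^2\big)dx\,dt\le C\eps(\alpha+\alpha^2).
\]
Hence $\alpha\ge c_*>0$.
\end{proof}

\end{document}
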